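\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{Unity}{Unity}[section]
\newtheorem{dfn}[Unity]{Definition}
\newtheorem{ntt}[Unity]{Notation}
\newtheorem{exam}[Unity]{Example}
\theoremstyle{plain}
\newtheorem{thm}[Unity]{Theorem}
\newtheorem{prop}[Unity]{Proposition}
\newtheorem{lem}[Unity]{Lemma}
\newtheorem{cor}[Unity]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ch}{{\rm ch}}

\begin{document}

\title[Homogeneous minimal families and the second Chern character]{Minimal families of rational curves of homogeneous type and manifolds with nef second Chern character}
\author{Claude}
\date{Autonomous unpublished manuscript}
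\keywords{Fano manifolds, rational curves, Chern characters, rational homogeneous spaces.}
\subjclass[2020]{Primary 14J45, Secondary 14C17, 14M17.}

\begin{abstract}
Let $X$ be a projective manifold which has, at a general point, the same minimal rational tangents as a rational homogeneous space $S$ associated to a long root. We prove that $X$ is covered by unramified images of $S$ with trivial normal bundle if $\ch_2(X)$ is nef, and that $X\cong S$ if $\ch_2(X)$ is positive. Nothing is assumed about the Picard number, and the curves are allowed to degenerate. As an application, we obtain a Kobayashi--Ochiai theorem for the second Chern character.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a uniruled complex projective manifold and $x\in X$ a general point. A \textit{minimal family} is a proper irreducible component $H$ of the normalized space of rational curves through $x$. It is smooth, and its tangent map $\tau:H\to\PP(T_xX)$ is finite and birational onto its image (\cite{Ke}, \cite{HM2}). Here $\PP(V)$ is the space of lines in $V$. We put $L:=\tau^*\OO(1)$ and $d:=\dim H$.

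Fano manifolds with nef or positive $\ch_2$ go back to A.\ J.\ de Jong and J.\ Starr (\cite{JS1}). C.\ Araujo and A.-M.\ Castravet showed that these conditions strongly restrict $(H,L)$, and proposed this as a step towards classifying $X$ (\cite[Theorem 1.4 and the remarks after it]{AC1}). T.\ Suzuki iterated their construction to cover $X$ by rational varieties, under hypotheses which exclude $H\cong\PP^d$ and $H\cong Q^d$ (\cite{Su}, see also \cite{Na}).

A classification also requires a way back from $H$ to $X$. The main tool for this is the following theorem of N.\ Mok and of J.\ Hong and J.-M.\ Hwang.

\begin{thm}[\cite{Mo}, \cite{HH}]\label{MHH}
Let $S$ be the rational homogeneous space associated to a long simple root. Let $F$ be a Fano manifold of Picard number one whose variety of minimal rational tangents at a general point, as a subvariety of the projectivized tangent space, is projectively equivalent to that of $S$. Then $F\cong S$.
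\end{thm}

The version in \cite{OSW} also assumes Picard number one, and requires an unsplit family with smooth evaluation. However, whether positivity of $\ch_2$ forces Picard number one is itself an open question (see \cite{Sc}). Moreover, curves through special points may break. For instance, the blow-up of $Q^n$ at a point is a Fano manifold which has the minimal family of $Q^n$.

We show that a sign condition on $\ch_2$ removes both difficulties. Let $S$ be as in Theorem \ref{MHH}, and $H_S$ its variety of lines through a point. We say that $H$ is \textit{of type $S$} if:
\begin{enumerate}
\item[(a)] $\tau$ is an embedding, and $\tau(H)$ is projectively equivalent to $H_S$, each being taken in its linear span;
\item[(b)] as $x$ moves, these spans form a distribution whose iterated brackets have rank at least $\dim S$.
\end{enumerate}
Condition (b) follows from (a) when $S$ is Hermitian symmetric.

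\begin{thm}\label{Main}
Let $X$ be a projective manifold with nef $\ch_2(X)$. Suppose that $X$ has a minimal family of type $S$.
\begin{enumerate}
\item Then a general point of $X$ lies in the image of an unramified morphism $S\to X$ with trivial normal bundle.
\item If $\ch_2(X)$ is positive, then $X\cong S$.
\end{enumerate}
\end{thm}

Positivity is recalled in Definition \ref{pos}. We do not assume that $X$ is Fano, that $\dim X=\dim S$, or that $H$ is the only minimal family through $x$. Part (2) characterizes all the long root spaces in the list of homogeneous $2$-Fano manifolds in \cite{ABC}. These include the quadrics, $G(k,2k)$, $G(k,2k+1)$, $OG(k,3k+2)$, the spinor varieties, the Lagrangian Grassmannians, and several spaces of exceptional type.

For the two families excluded in \cite{Su}, with their standard polarizations, (a) and (b) are automatic.

\begin{cor}\label{Cor1}
Let $X$ be a projective manifold with positive $\ch_2(X)$. If $(H,L)$ is isomorphic to $(\PP^d,\OO(1))$ (resp.\ to $(Q^d,\OO(1))$ with $d\ge1$), then $X\cong\PP^{d+1}$ (resp.\ $X\cong Q^{d+2}$).
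\end{cor}

The class $2\ch_2$ has degree $n+1$ on a plane in $\PP^n$, and degree $n-2$ on a plane in $Q^n$. The next result has no hypothesis on rational curves.

\begin{cor}\label{Cor2}
Let $X$ be a Fano manifold of dimension $n\ge6$ with positive $\ch_2(X)$. If $2\ch_2(X)\cdot\Sigma\ge n-3$ for every rational surface $\Sigma$ through a general point, then $X\cong\PP^n$ or $X\cong Q^n$.
\end{cor}

We do not settle the Picard number question for arbitrary minimal families. The homogeneity of $H$ is essential in Section 4.

Section 2 fixes notation for families of rational curves, and Section 3 collects facts on homogeneous spaces and on vector bundles over surfaces. In Section 4, we transport $H$ along a curve of the family and show that a broken curve would produce a surface on which $\ch_2(X)$ is negative. In Section 5, we bound the positivity of a family of $H$'s over a curve, allowing arbitrary degenerate fibers. The results above are proved in Section 6.

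\section{Families of rational curves}

We refer to \cite{Ko} for rational curves and to \cite{FP} for stable maps.

\begin{dfn}[\cite{AC1}]\label{pos}
The class $\ch_2(X)$ is \textit{nef} (resp.\ \textit{positive}) if it is non-negative (resp.\ positive) on every non-zero element of the closed cone generated by effective $2$-cycles.
\end{dfn}

\begin{ntt}\label{U}
Fix an embedding $X\subset\PP^N$ with hyperplane class $A$. Let $\beta$ be the class of the curves in $H$, and put $k:=A\cdot\beta$. Recall that $-K_X\cdot\beta=d+2$.

Let $\overline U$ be the coarse moduli space of one-pointed stable maps of genus $0$ and class $\beta$, with evaluation $e:\overline U\to X$. It carries two $\mathbb Q$-divisor classes $\psi$ and $\mu$. On a family $\Sigma\to B$ of stable maps over a complete curve, with marked section $\sigma$, their degrees are
$$\psi\cdot B=-\sigma^2,\qquad \mu\cdot B=2\ch_2(X)\cdot\Sigma .$$
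Let $U\subset\overline U$ be the open set of free maps $\PP^1\to X$ which are birational onto their images. Then $e|_U$ is smooth of relative dimension $d$, and forgetting the point gives a $\PP^1$-bundle $\pi:U\to M$.

For $u\in U$, let $H_u$ be the connected component through $u$ of the fiber of $e|_U$. If $H_u$ is compact, it is a connected component of the fiber of $e$ in $\overline U$. The derivative at the marked point is a map $\psi^{-1}\to e^*T_X$, and it defines $\tau$. If $\ell$ is a fiber of $\pi$ and $f:=e|_\ell$, then $T_uH_u=H^0(f^*T_X(-u))/H^0(T_\ell(-u))$ for $u\in\ell$. Hence
\begin{equation}\label{split}
T_{U/X}|_\ell\cong V\otimes\OO(-1),\qquad \psi|_\ell\cong\OO(-2)
\end{equation}
for a vector space $V$ of dimension $d$.
\end{ntt}

We use the description of stable maps by polynomials, as in \cite{Gi}.

\begin{ntt}\label{poly}
Consider a map $(\PP^1,\infty)\to X$ of class $\beta$ which sends $\infty$ into $\{x_0\ne0\}$. It is given by a polynomial
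$$g(z)=g_0z^k+g_1z^{k-1}+\cdots+g_k,\qquad g_j\in\mathbb C^{N+1}.$$
We normalize $g$ and the origin of $z$ by $x_0(g_0)=1$ and $x_0(g_1)=0$. Then $\PP^1\setminus\{\infty\}$ is identified with the fiber of $\psi$. In a family, $g_j$ is a section of $(\psi^j)^{\oplus N+1}$, and $g_1$ is the derivative at the marked point.
\end{ntt}

\begin{lem}\label{limit}
Consider a family of stable maps over a disc, with irreducible general fiber and with marked section mapping into $\{x_0\neq 0\}$. Then $g_1,\dots,g_k$ are regular and have no common zero.
\end{lem}

\begin{proof}
Contract the components of the fibers which miss the marked section $\sigma$. We obtain a $\PP^1$-bundle with a rational map to $X$ which is regular along $\sigma$. This proves regularity. If $g_1,\dots,g_k$ all vanished on a fiber, its marked component would be mapped to a point and could have a node only at $z=0$. This contradicts stability.
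\end{proof}

\begin{exam}\label{S}
Let $S$ be associated to a long simple root $\alpha$ of a simple Lie algebra $\fg$. The coefficient of $\alpha$ defines a grading $\fg=\bigoplus\fg_j$, and $\dim S=\sum_{j>0}\dim\fg_j$. The variety $H_S$ is the closed orbit of the Levi subgroup in $\PP(\fg_1)$, and it spans $\PP(\fg_1)$ (see \cite{HM1}, \cite{LM}).
\end{exam}

\begin{dfn}\label{good}
A point $u\in U$ is \textit{regular} if $H_u$ is compact and $\tau$ embeds it, in its span, as $H_S\subset\PP(\fg_1)$. This is an open condition because $H_S$ is rigid. Let
$$U^r\longrightarrow X^r\longrightarrow X$$
be the Stein factorization of $e$ on the regular locus. The first map is smooth and proper with fibers $H_u$. The second is \'etale, and $X^r$ is quasi-projective.

The spans of the $\tau(H_u)$ form a subbundle $\DD\subset T_{X^r}$. Let $\DD^\infty$ be the subsheaf generated by all iterated brackets of $\DD$. A point of $X^r$, or a point of $U^r$ above it, is \textit{good} if $\DD^\infty$ is a subbundle of rank $\dim S$ near it. We write $U^g\to X^g$ for the good loci.
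\end{dfn}

\section{Homogeneous spaces and vector bundles on surfaces}

\begin{lem}[\cite{HM1}, \cite{LM}]\label{facts}
Let $o=[v]\in H_S$.
\begin{enumerate}
\item The osculating filtration of $H_S$ at $o$ has a splitting $\fg_1=V_0\oplus\cdots\oplus V_3$ in which $H_S$ is the closure of the image of
$$V_1\longrightarrow\PP(\fg_1),\qquad \xi\longmapsto[1:\xi:\xi^2/2:\xi^3/6].$$
Here $V_j$ is regarded as a quotient of ${\rm Sym}^jV_1$ by the $j$-th fundamental form. Moreover $\dim[v,\fg_1]=\dim V_3$.
\item The algebra $\bigoplus_{j>0}\fg_j$ is the quotient of the free Lie algebra on $\fg_1$ by the relations $[v',v'']=0$, where $v',v''$ span a tangent line of $H_S$.
\item $H_S$ is a product of irreducible Hermitian symmetric spaces.
\end{enumerate}
\end{lem}

In (1), if $v$ is the root vector of $\alpha$, then $V_j$ is the eigenspace of the coroot of $\alpha$ with eigenvalue $2-j$.

By a \textit{ruling} of $H_S$ we mean a line of one factor, in the minimal embedding of that factor. For a ruling $B$ we set
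$$t(B):=(-2K_{H_S}-dL)\cdot B .$$
If $H_S$ has only one factor, the Dynkin diagrams give the following list. The bundle $L$ generates the Picard group unless another polarization is shown.
$$
\begin{array}{c|l}
t& H_S\\ \hline
d+2&\PP^d\\
d&Q^d\ (d\ge3)\\
1&(\PP^1,\OO(3)),\ G(3,8)\\
2&(\PP^d,\OO(2)),\ LG(3,6),\ G(3,7)\\
3&G(3,6),\ OG(7,14)\\
4,\ 6,\ 8&G(2,m),\ OG(5,10),\ E_6/P_1\ \text{respectively}\\
5,\ 9&OG(6,12),\ E_7/P_7\ \text{respectively}
\end{array}
$$
We recall two classical facts. On $Q^d$, $G(2,m)$, $OG(5,10)$ and $E_6/P_1$, any two points lie on a smooth quadric $Q^t\subset H_S$. On $OG(6,12)$ and $E_7/P_7$, the points lying with $o$ on a smooth quadric $Q^{t+1}\subset H_S$ form a hyperplane section.

\begin{lem}\label{ruling}
Assume that $t(B)\ge0$ for all rulings $B$. Let $W\subset H_S\setminus\{o\}$ be a non-empty closed subset of $H_S$, of codimension $w$, which meets no line of $H_S\subset\PP(\fg_1)$ through $o$. Then there is a ruling $B\not\subset W$ which meets $W$ and satisfies $t(B)\le w+1$.
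\end{lem}

\begin{proof}
Suppose not. Then $W$ contains every ruling with $t\le2$ that it meets. Since $H_S$ is connected by chains of rulings, some factor has $t\ge3$.

If there is a second factor, the indices $i',i''$ of these two factors satisfy $2i'\ge d+3$ and $2i''\ge d$. Hence $i'+i''\ge d+2$. This forces $H_S$ to be a Segre variety $\PP^a\times\PP^b$ with $t\le1$ on the second factor. Then $W$ contains some $\{q\}\times\PP^b$, which meets the $\PP^a$ through $o$. This is a contradiction.

Thus there is only one factor. Some ruling meets $W$ without lying in it, so $t\ge w+2\ge 3$. By the list, $L$ generates the Picard group. Since $W$ misses the lines through $o$, we have $H_S\ne\PP^d$ and $w\ge2$, so $t\ge4$. In the remaining cases $d\ge t$, and therefore $\dim W>0$.

The two facts above now give a smooth quadric $Q\ni o$ of dimension at least $t$ which meets a component of $W$ of codimension $w$. Then $\dim(W\cap Q)\ge t-w>0$. Hence $W$ meets the tangent hyperplane section of $Q$ at $o$, which is a union of lines through $o$. This is again a contradiction.
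\end{proof}

\begin{lem}\label{eps}
Let $\nu:\Sigma\to\overline\Sigma$ be a birational morphism of smooth projective surfaces, and $\EE$ a vector bundle on $\Sigma$. Put $\overline\EE:=(\nu_*\EE)^{\vee\vee}$ and
$$\varepsilon(\EE):={\rm length}(\overline\EE/\nu_*\EE)+{\rm length}(R^1\nu_*\EE).$$
Then
\begin{enumerate}
\item $2\ch_2(\EE)\le2\ch_2(\overline\EE)-\varepsilon(\EE)$;
\item $\varepsilon(\EE)\ge\frac12c_1(\EE)\cdot K_{\Sigma/\overline\Sigma}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\varepsilon(\EE)=\chi(\overline\EE)-\chi(\EE)$, and likewise for $\EE^\vee$. By Riemann--Roch,
$$\varepsilon(\EE)+\varepsilon(\EE^\vee)=2\ch_2(\overline\EE)-2\ch_2(\EE),\qquad
\varepsilon(\EE)-\varepsilon(\EE^\vee)=c_1(\EE)\cdot K_{\Sigma/\overline\Sigma}.$$
The assertions follow because $\varepsilon(\EE)$ and $\varepsilon(\EE^\vee)$ are non-negative.
\end{proof}

\section{Minimal families along a rational curve}

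This section is devoted to the following statement.

\begin{prop}\label{key}
Assume that $\ch_2(X)$ is nef. If a fiber $\ell$ of $\pi$ contains a good point, then all points of $\ell$ are good.
\end{prop}

Let $\ell$ be a fiber of $\pi$ containing a regular point, and let $f:=e|_\ell$. Let $Z$ be the component of $U\times_X\ell$ containing the diagonal section $s$. It is smooth over $\ell$, and $Z_y=H_y$ for general $y\in\ell$.

A covector at $f(y)$ defines a section of $\psi$ on $Z_y$. Let $\KK_j\subset f^*\Omega_X$ be the kernel of the map taking the $j$-jet of this section at $s(y)$, and put $\KK_{-1}:=f^*\Omega_X$. By (\ref{split}) we obtain maps
$$\theta_j:\KK_{j-1}\longrightarrow{\rm Sym}^jV^\vee\otimes\OO(j-2)$$
with kernel $\KK_j$. At a general point of $\ell$, their images are the fundamental forms of $\tau(H_y)$. The next lemma is a version of the parallel transport of fundamental forms due to Mok (\cite{Mo}, see also \cite{HH}). Part (2) comes from the theory of \cite{HM1}.

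\begin{lem}\label{forms}
\begin{enumerate}
\item The maps $\theta_0$ and $\theta_1$ are surjective, and $\KK_1$ and $\KK_2$ are trivial bundles.
\item The sheaf $\DD^\infty$ has rank at most $\dim S$. On a component of $X^r$ where equality holds, $\DD^\infty$ is locally free and $c_1(\DD^\infty)=c\cdot c_1(\DD)$ in rational cohomology, for a constant $c$ depending only on $S$.
\item If $\ell$ contains a good point, then for $0\le j\le3$ the image of $\theta_j$ is $A_j\otimes\OO(j-2)$ for a fixed subspace $A_j\subset{\rm Sym}^jV^\vee$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The bundle $f^*\Omega_X$ maps generically onto the bundle of $1$-jets, and both have degree $-(d+2)$. Hence $\deg\KK_1\ge0$. Since $f$ is free, $\KK_1$ is trivial and the map is surjective. Then $\theta_2$ is a map of trivial bundles, so it is constant.

(2) The global sections of $\KK_1$ kill $T_\ell$, so $\KK_1$ is a constant subbundle of the trivial bundle $\pi^*\Omega_M|_\ell$. Differentiation in this bundle is the Lie derivative along a vector field $\partial$ tangent to the fibers of $\pi$. Let $\eta$ be a local section of $\DD^\perp$, and put $v:=e_*\partial$. Since $e^*\eta$ kills $\partial$, its derivative is $d\eta(v,\cdot)$. On $\DD$ this is
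\begin{equation}\label{lie}
-\eta([v,\cdot\,]).
\end{equation}
The derivative lies in $\KK_1$, which is the annihilator of the affine tangent space of $\tau(H_y)$ at $[v]$. Thus the bracket $\bigwedge^2\DD\to T_{X^r}/\DD$ kills the tangent lines of $\tau(H_y)$.

By Lemma \ref{facts}(2), the $j$-th graded piece of the bracket filtration of $\DD^\infty$ is a quotient of the bundle with fiber $\fg_j$ associated to $\DD$ and its cones. This gives the bound on the rank, and in case of equality all these surjections are isomorphisms. The structure group of $\DD$ with its cones is, up to finite groups, the product of the scalars and a semisimple group. This gives the formula for $c_1$.

(3) Only $j=3$ remains. Put $r:=\dim V_3$. The image of $\theta_3$ is a quotient of a trivial bundle and a subsheaf of a sum of copies of $\OO(1)$. So it is isomorphic to $\OO^a\oplus\OO(1)^{r-a}$ for some $a$. The derivative $\KK_3\to(\KK_2/\KK_3)\otimes\Omega_\ell$ then has rank at most $r-a$.

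At a general point of $\ell$ we have $\KK_3=\DD^\perp$. By (\ref{lie}), the rank of the derivative there is that of $[v,\cdot\,]:\DD\to T_{X^r}/\DD$. At a good point this rank is $\dim[v,\fg_1]=r$, by the proof of (2). Hence $a=0$, which proves (3).
\end{proof}

In the rest of this section, $\ell$ contains a good point. Fix $y_0\in\ell$ and a small disc $\Delta\ni y_0$ whose other points are good and satisfy $Z_y=H_y$. We may assume that $x_0\ne0$ on $f(\Delta)$.

\begin{lem}\label{model}
The closure of $\bigcup_{y\ne y_0}\tau(H_y)$ in $\PP(f^*T_X|_\Delta)$ is $H_S\times\Delta$, embedded in the standard way in the projectivization of a subbundle. The map $\tau$ from $Z$ to this closure is an isomorphism near $s$, and sends $s$ to $\{o\}\times\Delta$.
\end{lem}

\begin{proof}
By Lemma \ref{facts}(1), the sections of $\psi$ defined by $\KK_3$ vanish on the general $Z_y$, hence on all of $Z$. So $\tau$ maps into the projectivization of the subbundle $\KK_3^\perp$. It is defined and is an immersion on the fibers along $s$, by Lemma \ref{forms}(1).

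Trivialize $\OO(1)$ and split the filtration over $\Delta$. By Lemma \ref{forms}(3), this identifies $\KK_3^\perp$ with $\bigoplus A_j^\vee$, compatibly with the fundamental forms. We regard $H_S$ as the subvariety of $\PP(\bigoplus A_j^\vee)$ described in Lemma \ref{facts}(1). Let $\mathbf N$ be the unipotent group of filtered automorphisms which induce the identity on the graded pieces. Two splittings differ by an element of $\mathbf N$, so $\tau(H_y)$ is an $\mathbf N$-translate of $H_S$ for $y\ne y_0$.

For $m\gg0$, such a translate is determined by its $m$-jet at $o$. The $m$-jets of submanifolds tangent to $H_S$ at $o$ form an affine space, and orbits of unipotent groups in affine varieties are closed (\cite{Ro}). The jet of $\tau(Z_y)$ at $\tau(s(y))$ depends holomorphically on $y\in\Delta$, so it stays in the orbit for $y=y_0$.

After shrinking $\Delta$, lift this curve of jets to $\mathbf N$ and use the lift to change the trivialization. Then $\tau(H_y)=H_S$ for all $y\ne y_0$. Finally, $\tau$ is birational onto the closure and \'etale along $s$, so it is an isomorphism near $s$.
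\end{proof}

Put $P:=H_S\times\Delta$, and let $L$ also denote $\OO(1)$ on $P$. Outside a subset of codimension at least two, $P$ is identified with an open subset of $Z$, and $L$ with $\psi$. By Hartogs' theorem, the $g_j$ of Notation \ref{poly} extend to $P$. They define a meromorphic map to $X$ from the $\PP^1$-bundle
$${\rm Tot}(L)\cup\sigma\longrightarrow P,$$
where $\sigma$ is the section $z=\infty$. We call this map $g$ as well. The coefficient $g_1$ is the tautological inclusion $L^{-1}\to f^*T_X$.

The base locus $\mathbf B:=\{g=0\}\subset{\rm Tot}(L)$ is finite over $P$. Its image is $W\times\{y_0\}$ for a closed subset $W\subset H_S$ with $o\notin W$.

Let $\TT$ be the vector bundle on $P$ of vector fields on ${\rm Tot}(L)$ which are tangent to the fibers over $\Delta$ and preserve the structure of affine line bundle over $P$. It fits in an exact sequence
\begin{equation}\label{T}
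0\longrightarrow\OO\oplus L\longrightarrow\TT\longrightarrow T_{H_S}\longrightarrow0,
\end{equation}
where $\OO$ and $L$ correspond to $z\partial_z$ and $\partial_z$. For $q\in P$, the differential of $g$ sends $\TT_q$ to sections of $g_q^*T_X(-\sigma)$, defined outside $\mathbf B$. We note the following property.
\begin{equation}\label{inj}
\text{A non-zero element of $\TT_q$ gives a section of $g_q^*T_X$ with non-zero $2$-jet at $\sigma$.}
\end{equation}
Indeed, the $1$-jet identifies $\TT_q/L_q$ with the tangent space of the affine cone over $H_S$, while $\partial_z$ gives $-g_1z^{-2}+\cdots$.

\begin{lem}\label{free}
The map $g$ defines an open embedding $P\setminus(W\times\{y_0\})\to U\times_X\Delta$.
\end{lem}

\begin{proof}
On this open set, $g$ is a family of morphisms $\PP^1\to X$. Locally, the derived direct image of $g^*T_X(-\sigma)$ is a complex of vector bundles $E_0\to E_1$ of virtual rank $d+2$. By (\ref{inj}), $\TT$ is a subbundle of $E_0$. The induced map $E_0/\TT\to E_1$ is an isomorphism in codimension one, hence everywhere.

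Therefore every $g_q$ is free, and $H^0(g_q^*T_X(-\sigma))=\TT_q$. In particular $h^0(g_q^*T_X(-2\sigma))=1$, so $g_q$ is not a multiple cover. The resulting map to $U\times_X\Delta$ is \'etale, and it is injective because $\tau$ is a left inverse.
\end{proof}

\begin{lem}\label{lines}
No line of $H_S$ through $o$ meets $W$.
\end{lem}

\begin{proof}
Over such a line in $H_S\times\{y_0\}$, the $\PP^1$-bundle is the blow-up of $\PP^2$ at a point, with exceptional curve $\sigma$. So $g$ gives a rational map $\PP^2\dashrightarrow X$. It is an immersion at that point, and it is regular along a line on which it restricts to $f$. We identify this line with $\ell$.

Suppose that there is a base point $p$, and take a general $y\in\ell$. The pencil of lines through $y$ gives an irreducible curve in $e^{-1}(f(y))$ passing through $y\in U$. This curve lies in $H_y$, because $H_y$ is compact. On the other hand, the line joining $y$ to $p$ is not contracted and has degree less than $k$, so the corresponding stable map is reducible. This is a contradiction.
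\end{proof}

The next lemma is the point at which the second Chern character enters.

\begin{lem}\label{drop}
Suppose that $W\neq\emptyset$, and let $w$ be its codimension in $H_S$. Let $B\not\subset W$ be a ruling which meets $W$. Then there is a morphism $h:\Sigma\to X$ from a smooth rational surface such that
$$2\ch_2(h^*T_X)\le t(B)-w-2 .$$
\end{lem}

\begin{proof}
Let $\rho:\overline\Sigma\to B$ be the $\PP^1$-bundle over $B\times\{y_0\}$. On it, $g$ has finitely many base points, none of them on $\sigma$. Fix one of them, $p$. Let $\nu:\Sigma\to\overline\Sigma$ resolve the base points, let $h:\Sigma\to X$ be the induced morphism, and put $\EE:=h^*T_X$.

We first compute $\ch_2(\overline\EE)$. By reflexivity, $dg$ gives a map $\TT|_B\to\rho_*\overline\EE(-\sigma)$ of vector bundles of rank $d+2$. It is an isomorphism by (\ref{inj}). The sheaf $R^1\rho_*\overline\EE(-\sigma)$ is torsion by Lemma \ref{free}. If $\lambda$ is its length, then
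$$\chi(\overline\EE(-\sigma))=\chi(\TT|_B)-\lambda=(L-K_{H_S})\cdot B+d+2-\lambda .$$
Since $-K_{\overline\Sigma}$ is the sum of $2\sigma$ and $L\cdot B+2$ fibers, Riemann--Roch shows that the left-hand side equals $\ch_2(\overline\EE)+\frac{d+2}2(L\cdot B+2)$. Hence
\begin{equation}\label{hull}
2\ch_2(\overline\EE)=t(B)-2\lambda .
\end{equation}

Next we claim that
\begin{equation}\label{count}
\chi(\EE(-\sigma))\le\chi(\TT|_B)-w-2 .
\end{equation}
Let $R$ be the germ at $(y_0,h)$ of the space of pairs $(y,h')$, where $y\in\Delta$ and $h':\Sigma\to X$ maps $\sigma$ to $f(y)$. The restriction of $h$ to a general fiber over $B$ is free, so $H^2(\EE(-\sigma))=0$. Deformation theory therefore gives
$$\dim R\ge\chi(\EE(-\sigma))+1 .$$

Let $(y,h')\in R$. As $\Sigma$ is rational, $h'^*A\cong h^*A$. Thus $h'$ is given on $\overline\Sigma$ by a polynomial $g'$ of degree $k$ in $z$, with coefficients in the $H^0(B,L^j)$, and $p$ is again a base point. After a translation of $z$ by a unique $a\in H^0(B,L)$, it is normalized as in Notation \ref{poly}. Its coefficient $g_1'$ is a nowhere vanishing map $L^{-1}|_B\to T_{f(y)}X$.

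Apply Lemma \ref{free} over a small disc in $B\setminus W$. There $g_1'$ takes values in the cone over $H_S\times\{y\}$, and $g'$ is the pull-back of $g$ by $g_1'$. By analytic continuation, both statements hold over all of $B$.

So $R$ injects into the space $R'$ of triples $(y,a,g_1')$, where $g_1'$ is a morphism $\gamma:B\to H_S$ together with an isomorphism $\gamma^*L\cong L|_B$. As $T_{H_S}$ and $L$ are globally generated, (\ref{T}) shows that $R'$ is smooth of dimension $\chi(\TT|_B)+1$. Each triple defines a map $\overline\Sigma\setminus\sigma\to{\rm Tot}(L)$. For the same reason, evaluation at $p$ is a submersion $R'\to{\rm Tot}(L)$. It maps $R$ into $\mathbf B$, which has codimension $w+2$. This proves (\ref{count}).

The number $\varepsilon(\EE)$ is unchanged by twisting with $\OO(-\sigma)$. Hence
$$\varepsilon(\EE)=\chi(\overline\EE(-\sigma))-\chi(\EE(-\sigma))\ge w+2-\lambda .$$
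Now Lemma \ref{eps}(1) and (\ref{hull}) give $2\ch_2(\EE)\le t(B)-w-2-\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By \cite[Proposition 1.3]{AC1}, the class $\mu$ restricts to $-2K_H-dL$ on a minimal family. So $t(B)\ge0$ for all rulings. If $W\ne\emptyset$, then Lemmas \ref{lines}, \ref{ruling} and \ref{drop} give a surface on which $\ch_2(X)$ is negative. Hence $W=\emptyset$, and $y_0$ is regular by Lemmas \ref{model} and \ref{free}. Since $y_0$ was arbitrary, $\ell\subset U^r$.

By Lemma \ref{forms}(3), $\DD$ has degree $2+d-\dim V_3$ on $\ell$. The same holds on a line of $S$, where $\DD^\infty=T_S$ has degree $d+2$. By Lemma \ref{forms}(2), $\DD^\infty$ therefore has degree $d+2$ on $\ell$. The map $\DD^\infty|_\ell\to f^*T_X$ is injective at the good points, and $f^*T_X$ is nef of degree $d+2$. So the image is saturated, which means that all points of $\ell$ are good.
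\end{proof}

\section{Minimal families over a curve}

Let $B$ be a smooth projective curve, and $B^\circ\to X^r$ a morphism from a dense open subset. Choose a smooth projective compactification $p:Y\to B$ of $U^r\times_{X^r}B^\circ$ which has a morphism to $\overline U$ and whose fibers have simple normal crossing support.

If all curves parametrized by $Y$ were irreducible and free, then $\mu+d\psi$ would be $-2K_{Y/B}$. A relative anticanonical class of this kind is never ample (\cite{KMM}). We show that this obstruction survives arbitrary degenerations.

\begin{prop}\label{notbig}
The class $\mu+d\psi$ is not nef and big on $Y$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the $\mathbb Q$-line bundle on $\overline U$ given by the determinant of cohomology of $T_X(-\sigma)$ on the universal curve. On $U$ it is canonically $\det T_{U/X}\otimes\psi$, as in (\ref{T}). This defines a vertical $\mathbb Q$-divisor $\Gamma_0$ on $Y$ such that $\Lambda-\psi=-K_{Y/B}+\Gamma_0$.

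We define a second vertical $\mathbb Q$-divisor $\kappa$. Let $E$ be a component of a fiber, and take a disc transversal to $E$ at a general point. After a base change of some degree $r$, the disc carries a family of stable maps. Let $\Sigma$ be its minimal resolution, and $\Sigma\to\overline\Sigma$ the contraction of the components which miss $\sigma$. The coefficient of $E$ in $\kappa$ is $\frac1rc_1(X)\cdot K_{\Sigma/\overline\Sigma}$.

For such a family over a complete curve $B'$, the class $-K_{\Sigma/B'}$ is numerically $2\sigma-K_{\Sigma/\overline\Sigma}$ plus $\psi\cdot B'$ fibers. Apply Grothendieck--Riemann--Roch over covers of general complete intersection curves of $Y$, which span $N_1(Y)$. As in \cite{Dr} and \cite{JS2}, we get $2\Lambda\equiv\mu+(d+2)\psi-\kappa$. Hence
\begin{equation}\label{Gamma}
\tfrac12(\mu+d\psi)\equiv-K_{Y/B}+\Gamma,\qquad \Gamma:=\Gamma_0+\tfrac12\kappa .
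\end{equation}

We claim that every fiber of $p$ has a component $E$, of multiplicity $m$ say, such that ${\rm ord}_E\Gamma\le m-1$. By Lemma \ref{limit}, $g_1,\dots,g_k$ define a morphism from a neighborhood of the fiber to a weighted projective space, and $\psi$ is the pull-back of $\OO(1)$. Since $\psi$ is ample on the general fiber, this morphism is generically finite on some component $E$.

Take coordinates $(t,t_1,\dots,t_d)$ at a general point of $E$ such that $p=t^m$. Form $\Sigma\to\overline\Sigma$ over the disc $t_1=\cdots=t_d=0$, with parameter $t^{1/r}$, and put $\mathbf R:=\mathbb C\{t^{1/r}\}$. Let $\widehat T\subset\OO_X(A)^{N+1}$ be the extension of $T_X$ by $\OO_X$ coming from the affine cone over $X$, and let $\EE$ be its pull-back to $\Sigma$. Replacing $T_X$ by $\widehat T$ changes neither $c_1$ nor $\Lambda$.

The bundle $\overline\EE$ is a subsheaf of $\OO(k)^{N+1}$ on $\overline\Sigma=\PP^1_{\mathbf R}$. So $H^0(\overline\EE(-\sigma))$ consists of vectors of polynomials over $\mathbf R$ of degree less than $k$. Over the fraction field of $\mathbf R$, this module has the basis
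\begin{equation}\label{basis}
\frac{\partial g}{\partial t_1},\ \dots,\ \frac{\partial g}{\partial t_d},\qquad z\frac{\partial g}{\partial z}-kg,\qquad\frac{\partial g}{\partial z}.
\end{equation}
These vectors have coefficients in $\mathbf R$, and their reductions at $t=0$ are linearly independent. For the first $d+1$ of them, this says that the map from $E$ to the weighted projective space is an immersion at a general point. The last one is the only one whose coordinate $x_0$ involves $z^{k-1}$. It follows that $H^0(\overline\EE(-\sigma))$ is contained in the $\mathbf R$-span of (\ref{basis}).

We now compare lattices in the determinant line, normalizing orders by ${\rm ord}(t)=1$. The wedge of (\ref{basis}) generates $-K_{Y/B}+(m-1)E+\psi$. The module $H^1(\overline\EE(-\sigma))$ is torsion, so the determinant of cohomology of $\overline\EE(-\sigma)$ is contained in $\det H^0(\overline\EE(-\sigma))$. Finally, this determinant of cohomology exceeds $\Lambda$ by $\varepsilon(\EE)/r$. Thus
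$${\rm ord}_E\Gamma_0+\varepsilon(\EE)/r\le m-1 .$$
Lemma \ref{eps}(2), applied to the contraction of this fiber in a complete family, gives $\varepsilon(\EE)/r\ge\frac12{\rm ord}_E\kappa$. This proves the claim.

By the claim, $\mathscr I:=p_*\OO_Y(\lceil\Gamma\rceil)$ is a non-zero ideal sheaf of $B$. So $H^1(B,K_B\otimes\mathscr I)\ne0$, and this group injects into $H^1(Y,p^*K_B+\lceil\Gamma\rceil)$. If (\ref{Gamma}) were nef and big, the latter group would vanish by the Kawamata--Viehweg theorem.
\end{proof}

\section{Proof of Theorem}

\begin{proof}[Proof of Theorem \ref{Main}(1)]
By Lemma \ref{forms}(2), conditions (a) and (b) imply that $X^g\neq\emptyset$. We replace $X^g$ by one of its connected components. By Proposition \ref{key}, $U^g$ is a union of fibers of $\pi$. Thus $U^g\to\pi(U^g)$ and $U^g\to X^g$ are both smooth and proper with connected fibers. We call the images in $X^g$ of the fibers of $\pi$ \textit{lines}.

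The chains of $j$ lines starting at a given point are parametrized by a connected projective manifold. So their end points form an irreducible projective variety. These varieties increase with $j$, and they are stationary for $j\ge\dim X$. Hence the equivalence classes for the relation of being joined by a chain of lines are irreducible and projective.

Over a dense open subset of $X^g$, taking the class of a point is a morphism to the Hilbert scheme. Let $T$ be a small smooth dense open subset of its image, with universal family $\FF^\circ\to T$. The map $\FF^\circ\to X^g$ is injective and dominant, so it is an open embedding by Zariski's main theorem. We may assume that $\FF^\circ\to T$ is smooth. Each fiber $F$ is then a projective manifold, and $F\to X$ is unramified with trivial normal bundle.

The lines in $F$ form an unsplit family of free curves which connects $F$. So $F$ has Picard number one (\cite[IV.3.13.3]{Ko}) and is Fano. Since lines lie in the fibers, we have $\DD^\infty\subset T_{\FF^\circ/T}$. Since $F$ is connected by chains of lines, it lies in a leaf of $\DD^\infty$. Thus $\dim F=\dim S$. The variety of tangents to the lines through a point of $F$ is $H_S$, so $F\cong S$ by Theorem \ref{MHH}.
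\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(2)]
If $T$ is a point, then $S\to X$ is finite and \'etale. Its degree is one because $\chi(\OO_S)=1$. So we assume that $\dim T>0$ and derive a contradiction.

Restrict $\FF^\circ$ to a smooth curve in $T$. Compactify it to a projective manifold $\FF$ with morphisms to $X$ and to a smooth projective curve $B_0$. Let $F$ be a general fiber of $\FF\to B_0$. The map $\FF\to X$ is quasi-finite near $F$. Hence $F$ is the pull-back of a Cartier divisor on the Stein factorization of this map, where $A$ is ample. It follows that
$$a:=\sup\{a'\mid A-a'F\text{ is nef on }\FF\}$$
is positive. The class $\xi:=A-aF$ is nef. For every $\epsilon>0$ there is a curve $C\subset\FF$ dominating $B_0$ such that $\xi\cdot C\le\epsilon\,F\cdot C$.

By the positivity of $\ch_2(X)$, there is $\eta>0$ such that $2\ch_2(X)-\eta A^2$ is nef. Choose $\epsilon$ with $\epsilon':=\eta a-2d\epsilon>0$, and choose $C$ accordingly. Let $B$ be the normalization of $C$. A dense open subset of $B$ maps to $X^g$, so we can form $Y\to B$ as in Section 5.

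Let $B'\to Y$ be a morphism from a smooth projective curve, of degree $\delta>0$ over $B_0$. After a finite base change, $B'$ carries a family of stable maps. Let $\Sigma$ be its minimal resolution and $\sigma$ the marked section. The general fiber of $\Sigma\to B'$ is a line in a fiber of $\FF$. Hence $\Sigma\to X\times B_0$ factors through the image of $\FF$, and the pull-back of $\xi$ to $\Sigma$ is nef. Consequently,
$$\mu\cdot B'\ge\eta\,A^2\cdot\Sigma\ge\eta a\,A\cdot F\cdot\Sigma\ge\eta a\delta .$$
The class $\xi-k\sigma$ has degree zero on the fibers of $\Sigma\to B'$, so $(\xi-k\sigma)^2\le0$ by the Hodge index theorem. Since $\xi^2\ge0$ and $\xi\cdot\sigma\le\epsilon\delta$, we get $\psi\cdot B'=-\sigma^2\ge-2\epsilon\delta$. Therefore
$$(\mu+d\psi)\cdot B'\ge\epsilon'\delta .$$

On curves in the fibers of $Y\to B$, the class $\mu$ is non-negative by assumption, and $\psi$ is non-negative by Lemma \ref{limit}. Thus $\mu+d\psi-\epsilon'\Phi$ is nef on $Y$, where $\Phi$ is a fiber of $Y\to B_0$. On the general fiber of $Y\to B$, the class $\mu+d\psi$ is $-2K_{H_S}$, which is ample. So $\mu+d\psi$ is nef and
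$$(\mu+d\psi)^{d+1}\ge\epsilon'(\mu+d\psi)^d\cdot\Phi>0 .$$
This contradicts Proposition \ref{notbig}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor1}]
The map $\tau$ is finite and birational onto its image. A proper subsystem of $|\OO(1)|$ on $\PP^d$ has a base point. On $Q^d$, it has a base point or defines a double cover. So $\tau$ is given by the complete linear system, and $H$ is of type $\PP^{d+1}$ or $Q^{d+2}$. Now apply Theorem \ref{Main}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor2}]
Suppose that $X$ is neither $\PP^n$ nor $Q^n$, and take a minimal family $H$. We have $d\ge1$ by Corollary \ref{Cor1}, and $d\le n-2$ by \cite{CMSB}. By \cite[Proposition 1.3 and Theorem 1.4]{AC1}, the class $\mu|_H=-2K_H-dL$ is ample, so $H$ is Fano. A rational curve $B\subset H$ sweeps out a rational surface through $x$ on which $2\ch_2(X)$ has degree at most $\mu\cdot B$. It therefore suffices to find $B$ with $\mu\cdot B\le\max\{2,d-2\}$, since this number is at most $n-4$.

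If $H$ has Picard number at least two, then it contains a rational curve $B$ with $-K_H\cdot B\le\frac d2+1$ (\cite{Wi}), and $\mu\cdot B\le2$.

Assume that $H$ has Picard number one and index $i$. If $L$ is not a generator of the Picard group, then $i>d$. So $H\cong\PP^d$ by \cite{KO}, and a line has $\mu\cdot B\le2$. If $L$ is a generator, then $\frac d2<i\le d-1$ by \cite{KO} and Corollary \ref{Cor1}. By \cite{CMSB}, $H$ contains a rational curve $B$ with $-K_H\cdot B\le d$. Then $L\cdot B=1$ and $\mu\cdot B=2i-d\le d-2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC}
C.\ Araujo, R.\ Beheshti, A.-M.\ Castravet, K.\ Jabbusch, S.\ Makarova, E.\ Mazzon, L.\ Taylor, and N.\ Viswanathan, Higher Fano manifolds, arXiv:2110.02339.

\bibitem{AC1}
C.\ Araujo and A.-M.\ Castravet, Polarized minimal families of rational curves and higher Fano manifolds, \textit{Amer.\ J.\ Math.}, \textbf{134} (2012), 87--107.

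\bibitem{CMSB}
K.\ Cho, Y.\ Miyaoka, and N.\ I.\ Shepherd-Barron, Characterizations of projective space and applications to complex symplectic manifolds, \textit{Adv.\ Stud.\ Pure Math.}, \textbf{35} (2002), 1--88.

\bibitem{JS1}
A.\ J.\ de Jong and J.\ Starr, Higher Fano manifolds and rational surfaces, \textit{Duke Math.\ J.}, \textbf{139} (2007), 173--183.

\bibitem{JS2}
A.\ J.\ de Jong and J.\ Starr, Divisor classes and the virtual canonical bundle for genus zero maps, in \textit{Geometry over Nonclosed Fields}, Springer (2017), 97--126.

\bibitem{Dr}
S.\ Druel, Classes de Chern des vari\'et\'es unir\'egl\'ees, \textit{Math.\ Ann.}, \textbf{335} (2006), 917--935.

\bibitem{FP}
W.\ Fulton and R.\ Pandharipande, Notes on stable maps and quantum cohomology, \textit{Proc.\ Sympos.\ Pure Math.}, \textbf{62}, Part 2 (1997), 45--96.

\bibitem{Gi}
A.\ Givental, Equivariant Gromov--Witten invariants, \textit{Int.\ Math.\ Res.\ Not.} (1996), no.\ 13, 613--663.

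\bibitem{HH}
J.\ Hong and J.-M.\ Hwang, Characterization of the rational homogeneous space associated to a long simple root by its variety of minimal rational tangents, \textit{Adv.\ Stud.\ Pure Math.}, \textbf{50} (2008), 217--236.

\bibitem{HM1}
J.-M.\ Hwang and N.\ Mok, Deformation rigidity of the rational homogeneous space associated to a long simple root, \textit{Ann.\ Sci.\ \'Ecole Norm.\ Sup.}, \textbf{35} (2002), 173--184.

\bibitem{HM2}
J.-M.\ Hwang and N.\ Mok, Birationality of the tangent map for minimal rational curves, \textit{Asian J.\ Math.}, \textbf{8} (2004), 51--64.

\bibitem{Ke}
S.\ Kebekus, Families of singular rational curves, \textit{J.\ Algebraic Geom.}, \textbf{11} (2002), 245--256.

\bibitem{KO}
S.\ Kobayashi and T.\ Ochiai, Characterizations of complex projective spaces and hyperquadrics, \textit{J.\ Math.\ Kyoto Univ.}, \textbf{13} (1973), 31--47.

\bibitem{Ko}
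J.\ Koll\'ar, \textit{Rational Curves on Algebraic Varieties}, Ergeb.\ Math.\ Grenzgeb., vol.\ 32, Springer (1996).

\bibitem{KMM}
J.\ Koll\'ar, Y.\ Miyaoka, and S.\ Mori, Rational connectedness and boundedness of Fano manifolds, \textit{J.\ Differential Geom.}, \textbf{36} (1992), 765--779.

\bibitem{LM}
J.\ M.\ Landsberg and L.\ Manivel, On the projective geometry of rational homogeneous varieties, \textit{Comment.\ Math.\ Helv.}, \textbf{78} (2003), 65--100.

\bibitem{Mo}
N.\ Mok, Recognizing certain rational homogeneous manifolds of Picard number 1 from their varieties of minimal rational tangents, \textit{AMS/IP Stud.\ Adv.\ Math.}, \textbf{42} (2008), 41--61.

\bibitem{Na}
T.\ Nagaoka, On a sufficient condition for a Fano manifold to be covered by rational $N$-folds, \textit{J.\ Pure Appl.\ Algebra}, \textbf{223} (2019), 4677--4688.

\bibitem{OSW}
G.\ Occhetta, L.\ E.\ Sol\'a Conde, and J.\ A.\ Wi\'sniewski, Flag bundles on Fano manifolds, arXiv:1601.07299.

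\bibitem{Ro}
M.\ Rosenlicht, On quotient varieties and the affine embedding of certain homogeneous spaces, \textit{Trans.\ Amer.\ Math.\ Soc.}, \textbf{101} (1961), 211--223.

\bibitem{Sc}
F.\ Schrack, Extremal contractions of 2-Fano fourfolds, arXiv:1406.3180.

\bibitem{Su}
T.\ Suzuki, Higher order minimal families of rational curves and Fano manifolds with nef Chern characters, arXiv:1606.09350.

\bibitem{Wi}
J.\ A.\ Wi\'sniewski, On a conjecture of Mukai, \textit{Manuscripta Math.}, \textbf{68} (1990), 135--141.

\end{thebibliography}
\end{document}
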